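\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ph}{\hat{\mathbb{P}}}
\newcommand{\Eh}{\hat{\mathbb{E}}}
\newcommand{\heta}{\hat\eta}
\newcommand{\limn}{\lim_{n\to\infty}}
\newcommand{\Cz}{\Ca_{\Z^3}}
\newcommand{\Cr}{\Ca_{\R^3}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of the laws of large numbers\\ for the capacity of loop-erased random walk}
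\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markering found the asymptotics of the capacity of the first $n$ steps of loop-erased random walk (LERW) on $\Z^d$: a strong law of large numbers for $d\geq5$, a strong law with a logarithmic correction for $d=4$, and a limit in distribution for $d=3$. We give short proofs of these three theorems. For $d\geq4$, ergodicity of LERW follows in a few lines from Kolmogorov's zero-one law. For $d=4$, a variance bound and the maximal ergodic inequality give the almost sure upper bound, which fills a gap in the original argument. For $d=3$, we take a weak limit of equilibrium measures and need no coupling with Brownian motion. We also correct the constant in that case.
\end{abstract}

\section{Introduction}\label{sec:intro}
Section~\ref{sec:background} recalls the model and earlier work. The three theorems are stated in Sections~\ref{sec:d5res}--\ref{sec:d3res}. Section~\ref{sec:sketch} describes the proofs and compares them with the existing ones, and Section~\ref{sec:outline} says where each proof can be found.

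\subsection{Background}\label{sec:background}
The capacity of a set measures how easily it is hit by a distant simple random walk (SRW). For the range of a SRW, limit theorems were proved by Jain and Orey \cite{JO68} for $d\geq5$, by Chang \cite{Cha17} for $d=3,4$, and by Asselah, Schapira and Sousi \cite{ASS19} for $d=4$. For Lawler's loop-erased random walk \cite{Law80}, the capacity governs how branches attach to each other in the uniform spanning forest. Hutchcroft and Sousi \cite{HS23} found its order of magnitude in four dimensions. The laws of large numbers are due to Markering \cite{Mar26}, and Liu \cite{Liu26} has since used the four-dimensional one to obtain a local scaling limit of the uniform spanning tree. We know of no proofs of these laws other than those in \cite{Mar26}.

Let $d\geq3$, and let $S$ and $W$ be independent SRWs on $\Z^d$. The walk $S$ starts from $0$, and $\P_x$ indicates that $W$ starts from $x$. We write $G$ for the Green's function and $T$ for the shift on paths, $(T\omega)(k)=\omega(k+1)-\omega(1)$.

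\begin{definition}[Loop-erased random walk]
For a finite or transient path $\omega$, put $\ell_0=0$ and $\ell_{i+1}=1+\max\{k\colon\omega(k)=\omega(\ell_i)\}$, stopping if $\omega$ is exhausted. The loop-erasure of $\omega$ is the path $\LE(\omega)(i)=\omega(\ell_i)$. The LERW is $\eta=\LE(S[0,\infty))$.
\end{definition}

\begin{definition}[Capacity]
For $A\subset\Z^d$ let $\Es_A(x)=\P_x(W[1,\infty)\cap A=\varnothing)$. The capacity of a finite set $A$ is $\Ca(A)=\sum_{x\in A}\Es_A(x)$.
\end{definition}

Splitting $W$ at its last visit to a finite set $A$ gives
\begin{equation}\label{eq:lastexit}
\P_z(W[0,\infty)\cap A\neq\varnothing)=\sum_{x\in A}G(z,x)\Es_A(x).
\end{equation}
Capacity is increasing in $A$, and adding a point raises it by at most $1$. These facts can be found in \cite{LL10}. We write $f\lesssim g$ if $f\leq Cg$ for an absolute constant $C$.

\subsection{Dimensions \texorpdfstring{$d\geq5$}{d>=5}}\label{sec:d5res}
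For $d\geq5$, Lawler \cite{Law80} constructed the \emph{two-sided} LERW $\heta\colon\Z\to\Z^d$, the weak limit of $T^k\eta$ as $k\to\infty$. We use two of its properties: $\heta$ is stationary under $T$, and the law of $\heta[0,\infty)$ is absolutely continuous with respect to that of $\eta$.

\begin{theorem}[{\cite[Theorem 1.4]{Mar26}}]\label{th:highdim}
For $d\geq5$, almost surely,
\[
\limn\frac{\Ca(\eta[0,n])}{n}=\P_0\big(W[1,\infty)\cap\heta(-\infty,\infty)=\varnothing\big),
\]
where $W$ is independent of $\heta$.
\end{theorem}

\subsection{Dimension \texorpdfstring{$d=4$}{d=4}}\label{sec:d4res}
Here the definition of $\heta$ rests on the following result of Lawler, Sun and Wu. Let
\[
q_n=\P_0(W[1,n]\cap\eta[0,\infty)=\varnothing\mid\eta).
\]

\begin{theorem}[{\cite[Theorem 1.1 and Section 1.3]{LSW19}}]\label{th:LSW}
For $d=4$, the sequence $(\log n)^{1/3}q_n$ converges almost surely and in every $L^p$, $p<\infty$, to a random variable $X_\infty$ with $\E X_\infty>0$.\footnote{In \cite{LSW19} the walk $W$ runs for $n^2$ steps. As $q_n$ is monotone, this only changes $X_\infty$ by a factor $2^{1/3}$. Our normalization is that of \cite{Mar26}.} There is a stationary two-sided path $\heta$ such that $\heta[0,\infty)$ has density $X_\infty/\E X_\infty$ with respect to $\eta$.
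\end{theorem}

For a self-avoiding path $\omega$ started from $0$, put
\[
e_n(\omega)=\Es_{\omega[0,n]}(0),\qquad e_n^+(\omega)=\Es_{\omega[1,n]}(0).
\]

\begin{theorem}[{\cite[Theorems 1.7 and 1.8]{Mar26}}]\label{th:d4}
For $d=4$, the limits
\begin{equation}\label{eq:Xhat}
\hat X_\infty=\limn(\log n)^{1/3}e_n(\heta),\qquad \hat X^+_\infty=\limn(\log n)^{1/3}e_n^+(\heta)
\end{equation}
exist almost surely and in every $L^p$, $p<\infty$. Moreover, almost surely,
\[
\limn\frac{(\log n)^{2/3}\Ca(\eta[0,n])}{n}=\kappa:=\E[\hat X_\infty\hat X_\infty^+].
\]
\end{theorem}

In \cite{Mar26}, the $L^p$ convergence is stated for $p<3$ only. Liu \cite{Liu26} has observed that $\kappa\,\E X_\infty=\pi^2/12$, which we will not need.

\subsection{Dimension \texorpdfstring{$d=3$}{d=3}}\label{sec:d3res}
Let $\beta\in(1,5/3]$ be the growth exponent of three-dimensional LERW \cite{Shi18}, and interpolate $\eta$ linearly. Kozma's scaling limit \cite{Koz07} is now known to exist in the following form.

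\begin{theorem}[\cite{LS25,HLS24}]\label{th:scaling}
For $d=3$, the curves $n^{-1/\beta}\eta(n\,\cdot)$ converge in law, uniformly on compact time intervals, to a random continuous curve $\gamma\colon[0,\infty)\to\R^3$.
\end{theorem}

Let $M$ be a standard Brownian motion in $\R^3$, with Green's function $G_{\R^3}(x,y)=1/(2\pi|x-y|)$. The capacity of a compact set $K\subset\R^3$ is
\[
\Cr(K)=\lim_{|z|\to\infty}\frac{\P_z(M[0,\infty)\cap K\neq\varnothing)}{G_{\R^3}(0,z)}.
\]
In this dimension we write $\Cz$ for the discrete capacity.

\begin{theorem}[{\cite[Theorem 1.11]{Mar26}}]\label{th:d3}
For $d=3$, as $n\to\infty$,
\[
\frac{3\Cz(\eta[0,n])}{n^{1/\beta}}\longrightarrow\Cr(\gamma[0,1])\qquad\text{in distribution.}
\]
\end{theorem}

In \cite{Mar26}, with the same definitions, the factor $3$ is printed in the denominator. It belongs in the numerator, because
\begin{equation}\label{eq:green}
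G(x,y)\sim 3\,G_{\R^3}(x,y)\qquad\text{as }|x-y|\to\infty
\end{equation}
by \cite[Theorem 4.3.1]{LL10}. For example, a large ball of radius $r$ has continuous capacity $2\pi r$ and discrete capacity asymptotic to $2\pi r/3$. We do not discuss the corollary on the capacity parametrization that is drawn from this theorem in \cite{Mar26}.

\subsection{Proof sketch}\label{sec:sketch}
Theorems~\ref{th:LSW} and~\ref{th:scaling} and the existence of $\heta$ are needed just to state the results. Beyond these and textbook material, we quote standard cut time estimates for SRW (Lemma~\ref{lem:cut}) and one hitting estimate of Sapozhnikov and Shiraishi (Lemma~\ref{lem:SS}). The original proofs use these inputs too, the former in a slightly different form. No result of \cite{Mar26} is assumed.

\subsubsection{Dimensions \texorpdfstring{$d\geq5$}{d>=5}}
As in \cite{Mar26}, we work with $\heta$ and then return to $\eta$ by ergodicity. After a cut time, $\eta$ no longer depends on the beginning of $S$, so ergodicity follows from Kolmogorov's zero-one law. For $d\geq5$ ergodicity is due to Lawler \cite{Law80}, and Lyons, Peres and Sun \cite{LPS20} give another short argument. Ours also covers $d=4$, where it replaces the proof of \cite[Proposition 3.1]{Mar26}. For $d\geq5$ the capacity is then squeezed between two Birkhoff sums.

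\subsubsection{Dimension \texorpdfstring{$d=4$}{d=4}}
We keep two ideas from \cite{Mar26}. The capacity is written as a sum of products $e_ne_n^+$ along the path, and the lower bound is read off from Birkhoff's theorem. The product formula comes from summing one double sum in both orders. The limits \eqref{eq:Xhat} need only the bound $\P(S(t)=x)\lesssim t^{-2}$, in place of sharp intersection estimates, because a logarithm does not notice the cruder cutoffs.

The upper bound needs a different argument. In \cite[Section 3.2.2]{Mar26}, subadditivity is applied to about $(n/m)(\log m/\log n)^{2/3}$ segments of a fixed length $m$, and these do not cover $[0,n]$. To retain the logarithm, $m$ must grow with $n$, so Birkhoff's theorem no longer applies. We prove a power-of-logarithm rate in the mean ergodic theorem by applying Chebyshev's variance bound to independent blocks of $S$. The maximal ergodic inequality turns this rate into an almost sure bound. Gluing loop-erased blocks at cut times is Lawler's method \cite[Section 7.7]{Law91}, and it also appears in the ergodicity proof of \cite{Mar26}. Our use of it needs neither the domain Markov property nor the asymptotics of the times $\ell_i$.

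\subsubsection{Dimension \texorpdfstring{$d=3$}{d=3}}
The proof in \cite{Mar26} follows \cite{Cha17}: it thickens both curves and couples SRW strongly with Brownian motion. We use a classical compactness argument from potential theory instead. Any weak limit of the rescaled equilibrium measures has a potential that is harmonic off $\gamma[0,1]$. By the hitting estimate, this potential tends to $1$ at every point of the curve other than the origin. Brownian motion does not hit points, so the potential is the Brownian hitting probability, and this identifies the total mass. We need no coupling, no information on the dimension of $\gamma$, and no hitting estimate near the origin.

\subsection{Outline}\label{sec:outline}
Section~\ref{sec:highdim} contains the zero-one law for all $d\geq4$ and the proof of Theorem~\ref{th:highdim}. Theorem~\ref{th:d4} is proved in Section~\ref{sec:d4}, and Theorem~\ref{th:d3} in Section~\ref{sec:d3}.

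\section{Capacity of LERW in high dimensions}\label{sec:highdim}
Call $s$ a \emph{cut time} if $S[0,s]\cap S[s+1,\infty)=\varnothing$. No loop straddles a cut time $s$, so
\begin{equation}\label{eq:split}
\LE(S[r,t])=\LE(S[r,s])\oplus\LE(S[s,t])\qquad\text{for all }r\leq s\leq t\leq\infty,
\end{equation}
where $\oplus$ denotes concatenation. We quote the following estimates.

\begin{lemma}[{\cite[Proposition 2.1 and Section 2.3]{LSW19}}]\label{lem:cut}
Let $d=4$, $w\geq2$ and $t\geq2w$. Then
\begin{align}
\P(w\text{ is a cut time})&\gtrsim(\log w)^{-1/2},\label{eq:cut1}\\
\P([w,2w]\text{ contains no cut time})&\lesssim(\log w)^{-1},\label{eq:cut2}\\
\P(S[0,t]\cap S[t+w,\infty)\neq\varnothing)&\lesssim\log(t/w)/\log t.\label{eq:cut3}
\end{align}
\end{lemma}

By \eqref{eq:cut2}, there are almost surely infinitely many cut times when $d=4$. The same holds for $d\geq5$. Indeed, the first four coordinates of $S$, observed when they change, form a SRW on $\Z^4$, and if $u$ is a cut time of that walk, then the time just before its $(u+1)$st step is a cut time of $S$.

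\begin{proposition}\label{prop:01}
Let $d\geq4$. If $B$ is a measurable set of one-sided infinite paths with $T^{-1}B=B$, then $\P(\eta\in B)\in\{0,1\}$. In particular, $\heta$ is ergodic.
\end{proposition}
\begin{proof}
Let $\eta_r=\LE(S[r,\infty))-S(r)$. If $s\geq r$ is a cut time, then by \eqref{eq:split} both $\eta$ and $\eta_r$ are mapped to $\eta_s$ by powers of $T$. So for every $r$, the event $\{\eta\in B\}$ agrees almost surely with $\{\eta_r\in B\}$, which depends only on the increments of $S$ after time $r$. Kolmogorov's zero-one law gives the first claim. By absolute continuity, $\heta[0,\infty)$ is ergodic, and a two-sided stationary sequence is ergodic whenever its forward half is.
\end{proof}

Let $a_n=n$ or $a_n=n(\log n)^{-2/3}$. Since $|\Ca(\omega[0,n+1])-\Ca((T\omega)[0,n])|\leq1$, the set of paths $\omega$ for which $\Ca(\omega[0,n])/a_n$ tends to a given constant is $T$-invariant. If it contains $\heta[0,\infty)$ almost surely, then it contains $\eta$ with positive probability, and hence almost surely. \emph{It therefore suffices to prove the strong laws in Theorems~\ref{th:highdim} and~\ref{th:d4} with $\heta$ in place of $\eta$.}

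\begin{proof}[Proof of Theorem~\ref{th:highdim}]
For a two-sided path $\omega$ let $\varphi_m(\omega)=\Es_{\omega[-m,m]}(0)$. As $m\to\infty$, this decreases to $\varphi(\omega)=\Es_{\omega(-\infty,\infty)}(0)$. Escape probabilities decrease when the set grows, so
\[
\sum_{k=0}^n\varphi(T^k\heta)\leq\Ca(\heta[0,n])\leq2m+\sum_{k=0}^n\varphi_m(T^k\heta).
\]
By Birkhoff's theorem, almost surely all limit points of $\Ca(\heta[0,n])/n$ lie between $\E\varphi(\heta)$ and $\E\varphi_m(\heta)$. Now let $m\to\infty$.
\end{proof}

\section{Capacity of LERW in four dimensions}\label{sec:d4}
Throughout this section $d=4$. We write $\Ph$ for the law of $\heta[0,\infty)$, $\Eh$ for the corresponding expectation, and
\[
A_nf=\frac1n\sum_{k=0}^{n-1}f\circ T^k.
\]
Section~\ref{sec:escape} treats the escape probabilities, Section~\ref{sec:rate} bounds the fluctuations of $A_nf$, and Section~\ref{sec:proof4} combines the two.

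\subsection{Escape probabilities}\label{sec:escape}
Let $y_n=e_ne_n^+$. This is a function of the first $n$ steps of the path, it takes values in $[0,1]$, and it is non-increasing in $n$. The next formula is \cite[Lemma 3.3]{Mar26}, where it is said to have been known to Asselah and others. We prove it by Green's reciprocity.

\begin{lemma}\label{lem:decomp}
For every self-avoiding path $\omega$, we have $\Ca(\omega[0,n])=\sum_{k=0}^ny_{n-k}(T^k\omega)$.
\end{lemma}
\begin{proof}
Let $A$ be finite, $x\notin A$ and $B=A\cup\{x\}$. Evaluate $\sum_{a\in A}\sum_{b\in B}\Es_A(a)G(a,b)\Es_B(b)$ using \eqref{eq:lastexit}. Summing first over $b$ gives $\Ca(A)$. Summing first over $a$ gives $\Ca(B)-\Es_B(x)\Es_A(x)$. Thus adding $x$ to $A$ raises the capacity by $\Es_B(x)\Es_A(x)$. Add the points $\omega(n),\omega(n-1),\ldots,\omega(0)$ in this order.
\end{proof}

\begin{lemma}\label{lem:Xhat}
The limits \eqref{eq:Xhat} exist almost surely and in every $L^p$, $p<\infty$.
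\end{lemma}
\begin{proof}
The density of $\Ph$ with respect to the law of $\eta$ is square integrable. By the Cauchy--Schwarz inequality, it suffices to prove the statement for $\eta$.

Let $2^j\leq n<2^{j+1}$ and $a=\lfloor\sqrt j\rfloor$. Since $\P_0(W(t)=x)\lesssim t^{-2}$, the walk $W$ visits the $n+1$ points of $\eta[0,n]$ after time $2^{j+a}$ with probability $\lesssim2^{-a}$. Hence
\begin{equation}\label{eq:sandwich}
q_{2^{j+a}}-C2^{-a}\leq e_n(\eta)\leq q_{2^{j-a}}+R_j,
\end{equation}
where $R_j=\P_0(W[1,2^{j-a}]\cap\eta[2^j,\infty)\neq\varnothing\mid\eta)$. As $\eta[2^j,\infty)\subset S[2^j,\infty)$,
\[
\E R_j\leq\sum_{s\leq2^{j-a}}\ \sum_{t\geq2^j}\P_0(W(s)=S(t))\lesssim2^{-a}.
\]
Since $R_j\leq1$, it follows that $\sum_j\E[(j^{1/3}R_j)^p]<\infty$ for every $p\geq1$. So $j^{1/3}R_j\to0$ almost surely and in $L^p$. Multiply \eqref{eq:sandwich} by $(\log n)^{1/3}$ and note that $\log2^{j\pm a}\sim\log n$. Theorem~\ref{th:LSW} then shows that $(\log n)^{1/3}e_n(\eta)\to X_\infty$ almost surely and in $L^p$.

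Finally, splitting $W$ at its last visit to $0$ gives $e_n^+=g_ne_n$, where $g_n$ is the expected number of visits of $W$ to $0$ before it hits $\eta[1,n]$. The sequence $g_n$ is non-increasing and lies in $[1,G(0,0)]$, so $(\log n)^{1/3}e_n^+(\eta)$ converges in the same senses.
\end{proof}

\subsection{A rate in the ergodic theorem}\label{sec:rate}
\begin{proposition}\label{prop:rate}
For all large $n$ and every function $f\geq0$ of the first $\lfloor n/\log n\rfloor$ steps of the path,
\[
\Eh|A_nf-\Eh f|\lesssim(1+\Eh f^2)(\log n)^{-1/20}.
\]
\end{proposition}
\begin{proof}
Assume first that $f\leq1$. Put $b=\lfloor n(\log n)^{-1/4}\rfloor$ and $w=\lfloor n/\log n\rfloor$. For a finite self-avoiding path $\lambda$, let $|\lambda|$ be its number of steps, and let $H(\lambda)$ be the sum of $f$ over all its subpaths of $w$ steps, each translated to start from $0$. Thus $0\leq H(\lambda)\leq|\lambda|$.

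\emph{Independent blocks.} Up to translation, the paths $\lambda_i=\LE(S[(i-1)b,ib])$ are i.i.d., and $|\lambda_i|\leq b$. Set
\[
K=\Big\lfloor\frac{n}{\E|\lambda_1|}\Big\rfloor,\qquad\Lambda=\sum_{i=1}^K|\lambda_i|,\qquad\Sigma=\sum_{i=1}^KH(\lambda_i).
\]
Then $n-b\leq\E\Lambda\leq n$, and the variances of $\Lambda$ and $\Sigma$ are at most $K\E|\lambda_1|^2\leq bn$. Each cut time in $[0,b)$ contributes a step to $\lambda_1$, so $\E|\lambda_1|\gtrsim b(\log n)^{-1/2}$ by \eqref{eq:cut1}. Hence $K\lesssim(\log n)^{3/4}$ and $Kw\lesssim b$.

\emph{Gluing.} Let $E$ be the event that each of the intervals $[ib-w,ib]$ and $[ib,ib+w]$, $1\leq i\leq K$, contains a cut time. These intervals have the form $[t+w,t+2w]$ with $2w\leq t\leq Kb$. Such an interval contains a cut time of $S$ if it contains one for the walk $S[t,\infty)$ and $S[0,t]\cap S[t+w,\infty)=\varnothing$. So \eqref{eq:cut2} and \eqref{eq:cut3} give
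\[
\P(E^c)\lesssim K\,\frac{\log\log n}{\log n}\lesssim(\log n)^{-1/5}.
\]
On $E$, put $\sigma_1=0$ and choose cut times $\tau_i\in[ib-w,ib]$ and $\sigma_{i+1}\in[ib,ib+w]$. Let $\mu_i=\LE(S[\sigma_i,\tau_i])$. By \eqref{eq:split}, the path $\lambda_i$ is $\mu_i$ with at most $w$ steps added at each end. Also by \eqref{eq:split}, the path $\eta$ begins with $\mu_1,\ldots,\mu_K$, in this order and separated by gaps of at most $2w$ steps. In particular $\mu_K$ ends within $2Kw$ steps of $\eta(\Lambda)$. So both $\Sigma$ and $\sum_{k<\Lambda}f(T^k\eta)$ differ from $\sum_{i\leq K}H(\mu_i)$ by $O(Kw)$. Therefore, on $E$,
\[
|nA_nf(\eta)-\Sigma|\lesssim Kw+|\Lambda-n|\lesssim b+|\Lambda-\E\Lambda|.
\]
With $c=\E\Sigma/n\in[0,1]$, we obtain
\[
\E\big[(A_nf(\eta)-c)^2\big]\lesssim\frac bn+\P(E^c)\lesssim(\log n)^{-1/5}.
\]

\emph{Passing to $\Ph$.} The Cauchy--Schwarz inequality gives $\Eh|A_nf-c|\lesssim(\log n)^{-1/10}$. Since $\Eh A_nf=\Eh f$ by stationarity, we may replace $c$ by $\Eh f$ at the cost of a factor $2$.

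For general $f$, let $h=(\log n)^{1/20}$ and apply this bound to $\min(f,h)/h$. The remainder $(f-h)^+$ contributes at most $2\Eh(f-h)^+\leq2\Eh f^2/h$.
\end{proof}

\subsection{Proof of Theorem \ref{th:d4}}\label{sec:proof4}
Let $Y_n=(\log n)^{2/3}y_n$. By Lemma~\ref{lem:Xhat}, $Y_n\to\hat X_\infty\hat X^+_\infty$ almost surely and in $L^2(\Ph)$. As shown in Section~\ref{sec:highdim}, it remains to prove that
\[
F_n(\omega):=\frac{(\log n)^{2/3}}{n}\Ca(\omega[0,n])\longrightarrow\kappa\qquad\Ph\text{-almost surely.}
\]

\subsubsection{Lower bound}
By Lemma~\ref{lem:decomp} and the monotonicity of $y_n$, we have $F_n\geq A_nY_n\geq A_n(\inf_{i\geq m}Y_i)$ for $n\geq m$. Birkhoff's theorem gives $\liminf_nF_n\geq\Eh[\inf_{i\geq m}Y_i]$ almost surely. The right-hand side increases to $\kappa$ as $m\to\infty$.

\subsubsection{Upper bound}
Let $m_j=2^{j^{21}}$ and $Z_j=|A_{m_{j+1}}Y_{m_j}-\Eh Y_{m_j}|$. For large $j$ we have $m_j\leq m_{j+1}/\log m_{j+1}$, so Proposition~\ref{prop:rate} gives $\Eh Z_j\lesssim j^{-21/20}$. If $n=rm_{j+1}$ with $r\in\N$, then
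\[
|A_nY_{m_j}-\Eh Y_{m_j}|\leq\frac1r\sum_{i=0}^{r-1}Z_j\circ T^{im_{j+1}}.
\]
Apply the maximal ergodic inequality \cite[Section 1.6]{Wal82} to the measure-preserving map $T^{m_{j+1}}$. It says that the supremum over $r$ of the right-hand side exceeds $\varepsilon$ with probability at most $\Eh Z_j/\varepsilon$. This is summable in $j$, and $\Eh Y_{m_j}\to\kappa$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:uniform}
\lim_{j\to\infty}\ \sup_{n\in m_{j+1}\N}|A_nY_{m_j}-\kappa|=0.
\end{equation}

Now let $m_{j+2}\leq n<m_{j+3}$, and round $n$ up to a multiple $n'$ of $m_{j+1}$. In Lemma~\ref{lem:decomp}, bound the last $m_j$ terms by $1$ and the others by $y_{m_j}\circ T^k$. This gives
\[
F_n\leq\frac{m_j(\log n)^{2/3}}{n}+\frac{n'}{n}\Big(\frac{\log n}{\log m_j}\Big)^{2/3}A_{n'}Y_{m_j}.
\]
As $n\to\infty$, the first term tends to $0$, while $n'/n\to1$ and $\log n/\log m_j\to1$. By \eqref{eq:uniform}, $\limsup_nF_n\leq\kappa$ almost surely. \qed

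\section{Capacity of LERW in three dimensions}\label{sec:d3}
Throughout this section $d=3$ and $N=n^{1/\beta}$. For a finite set $A\subset\Z^3$ and $\delta>0$, define
\[
D_n(A,\delta)=\sup\Big\{\P_z(W[0,\infty)\cap A=\varnothing)\colon z\in\Z^3,\ |z|\geq\sqrt\delta N,\ \dist(z,A)\leq\delta N\Big\},
\]
with $\sup\varnothing=0$. In Section~\ref{sec:hitting} we show that this is small for $A=\eta[0,n]$. In Section~\ref{sec:proof3} we show that nothing more is needed for the capacities to converge.

\subsection{A hitting estimate}\label{sec:hitting}
Let $B(v,s)=\{x\in\Z^3\colon|x-v|\leq s\}$. Lemma~3.3 of \cite{SS18} applies simultaneously to all the paths $\LE(S[0,t])$, $t\geq0$, and so to $\eta[0,n]=\LE(S[0,\ell_n])$. We need only the following weak form of it.

\begin{lemma}[{\cite[Lemma 3.3]{SS18}}]\label{lem:SS}
There are $\alpha,C>0$ such that for all $v\in\Z^3$ and $|v|>r>s>1$, the following holds with probability at least $1-C(s/r)^4$. For every $n$ such that $\eta[0,n]$ meets $B(v,s)$,
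\[
\P_v\big(W[0,\infty)\cap(\eta[0,n]\setminus B(v,s))=\varnothing\mid\eta\big)\leq(s/r)^\alpha.
\]
\end{lemma}

A union bound over a grid gives the next lemma. It is a variant of \cite[Theorem 3.1]{SS18} and \cite[Lemma 4.1]{Mar26} that ignores a neighbourhood of the origin.

\begin{lemma}\label{lem:hit}
There is $C>0$ such that for every $\delta\leq2^{-10}$ and all large $n$,
\[
\P\big(D_n(\eta[0,n],\delta)>C\delta^{\alpha/2}\big)\leq C\sqrt\delta.
\]
\end{lemma}
\begin{proof}
Take $n$ so large that $a=\lceil\delta N\rceil\leq2\delta N$, and let $V=\{v\in a\Z^3\colon|v|\geq\sqrt\delta N/2\}$. Apply Lemma~\ref{lem:SS} to each $v\in V$ with $s=2a$ and $r=|v|/2$. Note that $s/r\leq16\sqrt\delta<1$. The probability that the conclusion fails for some $v\in V$ is
\[
\lesssim\sum_{v\in V}\Big(\frac{a}{|v|}\Big)^4\lesssim\frac{a}{\sqrt\delta N}\lesssim\sqrt\delta.
\]
Suppose that it holds for all $v\in V$, and let $z$ be as in the definition of $D_n(\eta[0,n],\delta)$. There is $v\in V$ with $|z-v|\leq a$, and then $\eta[0,n]$ meets $B(v,2a)$. The probability that $W$ avoids $\eta[0,n]\setminus B(v,2a)$, as a function of the starting point, is non-negative and harmonic in $B(v,2a)$. It is $\lesssim\delta^{\alpha/2}$ at $v$, and hence also at $z$ by Harnack's inequality \cite[Theorem 6.3.9]{LL10}. The probability of avoiding all of $\eta[0,n]$ is no larger.
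\end{proof}

\subsection{Proof of Theorem \ref{th:d3}}\label{sec:proof3}
The main step is deterministic. In the following lemma, $n$ may be restricted to a subsequence.

\begin{lemma}\label{lem:det}
Let $U_n\subset\Z^3$ be finite sets such that $U_n/N$ converges in the Hausdorff metric to a compact set $K$ containing $0$. If $\lim_{k\to\infty}\limsup_{n\to\infty}D_n(U_n,4^{-k})=0$, then $3\Cz(U_n)/N\to\Cr(K)$.
\end{lemma}
\begin{proof}
Let $\nu_n$ be the measure on $\R^3$ that gives mass $3\Es_{U_n}(x)/N$ to the point $x/N$, for each $x\in U_n$. Its total mass is $3\Cz(U_n)/N$. The supports are uniformly bounded, and so are the masses, by \eqref{eq:lastexit} with $z=0$ and \eqref{eq:green}. It therefore suffices to show that every subsequential weak limit $\nu$ has mass $\Cr(K)$.

The measure $\nu$ is supported on $K$. For $z\notin K$, let $z_n$ be a lattice point nearest to $Nz$. By \eqref{eq:lastexit} and \eqref{eq:green}, along the subsequence,
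\[
\P_{z_n}(W[0,\infty)\cap U_n\neq\varnothing)\longrightarrow u(z):=\int G_{\R^3}(z,y)\,\nu(dy).
\]
So $u$ is a harmonic function on $\R^3\setminus K$ with values in $[0,1]$, and it vanishes at infinity. If $|z|>2^{-k}$ and $0<\dist(z,K)<4^{-k}$, then $1-u(z)\leq\limsup_nD_n(U_n,4^{-k})$. Hence $u(z)\to1$ as $z$ approaches any point of $K\setminus\{0\}$.

Start the Brownian motion $M$ from $z\notin K$, and let $\tau$ be its hitting time of $K$. Almost surely, $M$ never visits $0$ and tends to infinity. So as $t\uparrow\tau$, the bounded local martingale $u(M_t)$ converges to the indicator of $\{\tau<\infty\}$. By optional stopping, $u(z)=\P_z(\tau<\infty)$. Dividing by $G_{\R^3}(0,z)$ and letting $|z|\to\infty$ gives $\nu(K)=\Cr(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:d3}]
By Theorem~\ref{th:scaling}, the pairs
\[
\Big(\big(N^{-1}\eta(nt)\big)_{0\leq t\leq1},\ \big(D_n(\eta[0,n],4^{-k})\big)_{k\geq5}\Big)
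\]
are tight in $C([0,1],\R^3)\times[0,1]^\N$. So every subsequence has a further subsequence along which they converge in law to a pair $(\gamma|_{[0,1]},(\Delta_k)_{k\geq5})$. By Skorokhod's representation theorem, we may take this convergence to be almost sure. Lemma~\ref{lem:hit} gives $\P(\Delta_k>C2^{-\alpha k})\leq C2^{-k}$, so $\Delta_k\to0$ almost surely by the Borel--Cantelli lemma. Thus Lemma~\ref{lem:det} applies almost surely with $U_n=\eta[0,n]$ and $K=\gamma[0,1]$. It shows that $3\Cz(\eta[0,n])/N\to\Cr(\gamma[0,1])$ along the further subsequence. The law of this limit does not depend on the subsequence, so the whole sequence converges in distribution.
\end{proof}

\end{document}
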